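\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Bounds on the first Betti number -- optimal semigroup estimates and a count of scalar bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}
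\maketitle

\begin{abstract}
Let $\rho$ be the lowest eigenvalue of the Ricci tensor of a compact Riemannian $n$-manifold. For every $\alpha>2$ we show that the first Betti number is at most $n\alpha/(\alpha-2)$ times the number of nonpositive eigenvalues of $\Delta+\alpha\rho$. No ultracontractivity norm, Sobolev constant, diameter or volume enters. For every $0<\alpha<2$ such a bound fails in high dimensions. For $\frac{n-2}{n-1}\le\alpha\le2$ we prove instead a semigroup estimate which improves that of Hansmann, Rose and Stollmann and has the optimal constant.
\end{abstract}

\section{Introduction}

This paper is concerned with upper bounds for the first Betti number $b_1(M)$ of a compact connected Riemannian manifold $M$ without boundary, of dimension $n\ge2$. The bounds are expressed through the scalar Schr\"odinger operators
$$H_\alpha:=\Delta+\alpha\rho,\qquad \alpha>0,$$
where $\Delta\ge0$ is the Laplace--Beltrami operator and $\rho(x)$ is the lowest eigenvalue of $\Ric_x$.

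We start from the main theorem of Hansmann, Rose and Stollmann \cite[Theorem 3.3]{HRS}. It says that for all $\rho_0,t_0>0$
\begin{equation}\label{HRS}
b_1(M)\le\frac{4n}{(1+e^{-t_0\rho_0})^2}\,\rho_0^{-2}\left\|(\Ric-\rho_0)_-\right\|_{2,\HS}^2\left\|e^{-t_0H_1}\right\|_{2,\infty}^2 .
\end{equation}
One may ask for the best inequality of this shape. One may also ask whether the last factor, which amounts to a pointwise heat kernel bound, can be avoided altogether. Our main result, Theorem \ref{main}, deals with both questions. Its first part is the estimate
\begin{equation}\label{intro1}
b_1(M)\le\rho_0^{-p}\left\|(\Ric-\rho_0)_-\right\|_{p,\cS_p}^p\left\|e^{-t_0H_\alpha}\right\|_{2/\alpha,\infty}^{2/\alpha},\qquad p\ge1,\quad \tfrac{n-2}{n-1}\le\alpha\le2,
\end{equation}
where $\|V\|_{p,\cS_p}^p=\int_M\tr V^p\,\dvol$. For $p=2$ and $\alpha=1$ this is \eqref{HRS} with the leading factor, which exceeds $n$, replaced by $1$. The constant $1$ and the lower limits for $p$ and $\alpha$ are all optimal, see Proposition \ref{prop:sharp}.

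The second and more substantial part takes over where \eqref{intro1} ends. Let $N(H)$ be the number of eigenvalues of $H$ in $(-\infty,0]$, counted with multiplicity. Then
\begin{equation}\label{intro2}
b_1(M)\le\frac{\alpha}{\alpha-2}\;n\;N(H_\alpha),\qquad\alpha>2 .
\end{equation}
There is no assumption on the sign or the size of $\rho$. If $\Ric\ge0$, the limit $\alpha\to\infty$ gives Bochner's bound $b_1(M)\le n$. It is tempting to guess that $b_1(M)\le C(n)N(H_1)$ holds as well; this would imply \eqref{HRS} up to a dimensional constant (Remark \ref{rem:proj}). In Theorem \ref{thm:counter} we deduce from a spectral gap theorem of Bergeron and Clozel \cite{BC} that the guess is false for every $n\ge8$. In fact no $\alpha<2$ works in all dimensions. We do not decide the case $\alpha=2$.

The vanishing of $b_1(M)$ under positivity of $H_1$ was exploited by Elworthy and Rosenberg \cite{ER}. The coupling constant $\frac{n-2}{n-1}$ is known to be the critical one for such vanishing theorems, see \cite{BourCarron,AX}. Quantitative bounds in terms of curvature integrals are given in \cite{Gallot,BB,RS,CR}; like \eqref{HRS}, they pass through a Sobolev inequality or a heat kernel bound. On complete manifolds, a finite Morse index of $H_\alpha$ forces suitable spaces of harmonic forms to be finite dimensional \cite{PRS}, but that argument does not bound the dimension by the index. For minimal hypersurfaces, $b_1$ has been compared with the index of the Jacobi operator by means of an ambient Euclidean space, see \cite{ACS}. We know of no earlier bound for $b_1$ of a general compact manifold in terms of $n$ and $N(H_\alpha)$ alone.

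Section \ref{sec2} contains the underlying estimates, which hold for sections of any Euclidean vector bundle. Section \ref{sec3} contains the geometric applications and the examples.

\section{Dimension estimates for spaces of sections}\label{sec2}

In this section $M$ carries a measure $\drm m=\sigma\,\dvol$ with a positive $C^1$ density $\sigma$. The operator in $L^2(M,m)$ associated with the form $\int|df|^2\drm m$ is
$$Lf=\Delta f-\langle d\log\sigma,df\rangle .$$
We fix a real Euclidean vector bundle $E\to M$ of rank $r$ with a metric connection $\nabla$. The symbol $|\cdot|$ denotes the pointwise Euclidean norm, which for linear maps is the Hilbert--Schmidt norm. We write $\|\cdot\|_{p,q}$ for the operator norm from $L^p$ to $L^q$, and $s_\pm=\max(\pm s,0)$. Functions of symmetric matrices are defined by the spectral theorem.

Our first estimate is a variant of a classical trace argument, see \cite{Li}. It takes the place of the Birman--Schwinger principle in \cite{HRS}.

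\begin{proposition}\label{prop:trace}
Let $R$ be a continuous field of symmetric endomorphisms of $E$. Let $\cK$ be a finite dimensional space of continuous sections such that, for some $\kappa\ge0$,
$$\int_M\langle R\omega,\omega\rangle\,\drm m\le0\quad\text{and}\quad\|\omega\|_\infty^2\le\kappa\|\omega\|_2^2\qquad(\omega\in\cK).$$
Then for $\rho_0>0$ and $p\ge1$
$$\dim\cK\le\kappa\,\rho_0^{-p}\int_M\tr\,(R-\rho_0)_-^p\,\drm m .$$
\end{proposition}

\begin{proof}
Take an orthonormal basis $(\omega_i)$ of $\cK$ and put $P(x)=\sum_i\omega_i(x)\otimes\omega_i(x)$. For a unit vector $e\in E_x$,
$$0\le\langle P(x)e,e\rangle=\sup\{\langle\omega(x),e\rangle^2:\omega\in\cK,\ \|\omega\|_2\le1\}\le\kappa .$$
Moreover $\int\tr P\,\drm m=\dim\cK$ and $\int\tr(RP)\,\drm m\le0$. The convex function $s\mapsto\rho_0^{-p}(s-\rho_0)_-^p$ lies above its tangent $1-ps/\rho_0$ at $s=0$. Hence
$$\dim\cK\le\int_M\tr\big((1-pR/\rho_0)P\big)\,\drm m\le\rho_0^{-p}\int_M\tr\big((R-\rho_0)_-^pP\big)\,\drm m,$$
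and the claim follows from $P\le\kappa$.
\end{proof}

For the rest of the section $\rho$ is an arbitrary continuous real function on $M$. We consider $C^2$ sections $\omega$ of $E$ which satisfy the Bochner inequality
\begin{equation}\label{bochner}
\tfrac12L|\omega|^2+|\nabla\omega|^2+\rho|\omega|^2\le0 .
\end{equation}
We shall use the chain rule for a positive $C^2$ function $u$ in the form
\begin{equation}\label{chain}
Lu^\alpha=\alpha u^{\alpha-2}\left(\tfrac12Lu^2+(2-\alpha)|du|^2\right).
\end{equation}
A value of $\kappa$ is supplied by the following standard consequence.

\begin{proposition}\label{prop:sup}
Let $0<\alpha\le2$. Suppose that $\omega$ satisfies \eqref{bochner}, and that $(2-\alpha)\big|d|\omega|\big|^2\le|\nabla\omega|^2$ wherever $\omega\ne0$. Then for every $t>0$
$$\|\omega\|_\infty^2\le\big\|e^{-t(L+\alpha\rho)}\big\|_{2/\alpha,\infty}^{2/\alpha}\,\|\omega\|_2^2 .$$
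\end{proposition}

\begin{proof}
Put $H=L+\alpha\rho$ and $u=(|\omega|^2+\varepsilon)^{1/2}$. Then $(2-\alpha)|du|^2\le|\nabla\omega|^2$ everywhere, so \eqref{bochner} and \eqref{chain} give
$$Hu^\alpha\le\alpha\rho\,(u^2-|\omega|^2)\,u^{\alpha-2}\le\alpha\|\rho\|_\infty\,\varepsilon^{\alpha/2}.$$
The semigroup of $H$ preserves positivity and is bounded on $L^\infty$, locally uniformly in time. Therefore
$$u^\alpha-e^{-tH}u^\alpha=\int_0^te^{-sH}Hu^\alpha\,\drm s\le C\varepsilon^{\alpha/2}$$
with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ we get $|\omega|^\alpha\le e^{-tH}|\omega|^\alpha$. It remains to note that $\big\||\omega|^\alpha\big\|_{2/\alpha}=\|\omega\|_2^\alpha$.
\end{proof}

We turn to $\alpha>2$. Here the task is to convert a large space of sections into a large space of scalar test functions. We shall use the entries of the square root of the pointwise Gram matrix of a well chosen basis.

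\begin{remark}
Related ideas occur elsewhere. Bourguignon, Li and Yau \cite{BLY} bound the first eigenvalue of a projective manifold by using products of holomorphic sections in a balanced basis. Buhai, Hua, Steurer and V\'ari-Kakas \cite[Section 4]{BHSV} pass from many very negative eigenvalues of a graph to many large positive ones by a trace argument. In our setting the potential has no sign and no lower bound is prescribed. For this reason we balance with respect to an energy measure which itself depends on the basis.
\end{remark}

Two steps of the proof are stated separately. The first is an inequality of Araki and Yamagami \cite{AY}. It is the source of the number $2$ in \eqref{intro2}.

\begin{proposition}\label{prop:AY}
For real $r\times b$ matrices $X,Y$ we have $|(X^*X)^{1/2}-(Y^*Y)^{1/2}|^2\le2|X-Y|^2$.
\end{proposition}

\begin{proof}
Let $S,T$ be symmetric matrices with eigenvalues $s_i,t_j$ and orthonormal eigenbases $(e_i),(f_j)$. Then
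$$|(S^2)^{1/2}-(T^2)^{1/2}|^2=\sum_{i,j}(|s_i|-|t_j|)^2\langle e_i,f_j\rangle^2\le\sum_{i,j}(s_i-t_j)^2\langle e_i,f_j\rangle^2=|S-T|^2 .$$
Apply this to $S=\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}0&Y^*\\Y&0\end{smallmatrix}\right)$, and keep only the upper left block on the left-hand side.
\end{proof}

The second step is the choice of the basis. Fix $\alpha>2$, $\varepsilon>0$ and a space $\cK$ of $C^2$ sections with $1\le b:=\dim\cK<\infty$. We regard a nonzero linear map $\Omega:\RR^b\to\cK$ as a field of linear maps $\Omega(x):\RR^b\to E_x$, and associate with it
\begin{equation}\label{data}
u=|\Omega|,\qquad U=\{u>0\},\qquad\Theta=\Omega/u,\qquad\drm\mu=u^{2\alpha}\big(|\nabla\Theta|^2+\varepsilon\big)\,\drm m .
\end{equation}
Both $\Theta$ and $\mu$ are defined on $U$. Since $|\Theta|=1$, we have there
\begin{equation}\label{polar}
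|\nabla\Omega|^2=|du|^2+u^2|\nabla\Theta|^2 .
\end{equation}
In particular $0<\mu(U)<\infty$.

\begin{proposition}\label{prop:balance}
The map $\Omega$ can be chosen so that
\begin{equation}\label{balanced}
\int_U\Theta^*\Theta\,\drm\mu=\frac{\mu(U)}{b}\,I .
\end{equation}
\end{proposition}

\begin{proof}
For $b=1$ every nonzero $\Omega$ will do, so let $b\ge2$. Denote by $\Sym_b$ the Euclidean space of symmetric $b\times b$ matrices, and let $\mathcal D=\{A\in\Sym_b:A\ge0,\ \tr A=1\}$. This is a compact convex body in the hyperplane $\{\tr A=1\}$. Its boundary consists of its singular elements, and $I/b$ is an interior point.

Fix an isomorphism $\Omega_0:\RR^b\to\cK$. For $A\in\mathcal D$ let $u_A,U_A,\Theta_A,\mu_A$ be the objects \eqref{data} belonging to $\Omega_0A^{1/2}$, and put
$$T(A)=\int_{U_A}\Theta_A^*\Theta_A\;u_A^{2\alpha}\big(|\nabla\Theta_A|^2+\varepsilon\big)\,\drm m .$$
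The integrand is continuous in $(A,x)$ where $u_A(x)>0$. By \eqref{polar} its norm is at most $Cu_A^{2\alpha-2}$, with $C$ independent of $A$ and $x$. Its extension by zero is thus continuous on $\mathcal D\times M$, and so $T$ is continuous. Since $T(A)\ge0$ and $\tr T(A)=\mu_A(U_A)>0$, we obtain a continuous map
$$\Psi:\mathcal D\to\mathcal D,\qquad\Psi(A)=T(A)/\tr T(A).$$
If $A\xi=0$, then $\Theta_A\xi=0$ and hence $\Psi(A)\xi=0$. Consequently $(1-s)A+s\Psi(A)$ is singular for all $A\in\partial\mathcal D$ and $s\in[0,1]$. By homotopy invariance, the Brouwer degree of $\Psi$ at $I/b$ equals that of the identity, which is $1$. So $\Psi(A)=I/b$ for some $A$, and $\Omega=\Omega_0A^{1/2}$ satisfies \eqref{balanced}.
\end{proof}

\begin{theorem}\label{thm:count}
Let $\cK$ be a finite dimensional space of $C^2$ sections of $E$, all of which satisfy \eqref{bochner}. Then for every $\alpha>2$
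$$\dim\cK\le\frac{\alpha}{\alpha-2}\;r\;N(L+\alpha\rho).$$
\end{theorem}

\begin{proof}
We may assume $b=\dim\cK\ge1$. The spectrum of $L+\alpha\rho$ is discrete, so we can choose $\varepsilon>0$ such that it does not meet $(0,\alpha\varepsilon)$. Choose $\Omega$ by Proposition \ref{prop:balance} and set $v=u^\alpha$. As $\alpha>2$, the function $v$ is $C^2$ on all of $M$.

Summing \eqref{bochner} over the columns of $\Omega$ and using \eqref{polar}, we find $\frac12Lu^2\le-(|\nabla\Theta|^2+\rho)u^2$ on $U$. By \eqref{chain} this implies
\begin{equation}\label{sub}
(L+\alpha\rho)v\le-\alpha|\nabla\Theta|^2v\qquad\text{on }U .
\end{equation}

Next we define the test functions. Let $F=(\Theta^*\Theta)^{1/2}:U\to\Sym_b$. We apply Proposition \ref{prop:AY} in frames of $E$ which are parallel along geodesics. It shows that $F$ is locally Lipschitz and gives the last of the relations
\begin{equation}\label{F}
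|F|=1,\qquad\operatorname{rank}F\le r,\qquad|dF|^2\le2|\nabla\Theta|^2\quad\text{a.e.}
\end{equation}
For $B\in\Sym_b$ put $f_B=\tr(BF)$, and extend $vf_B$ and $vf_B^2$ by zero outside $U$. These two functions are continuous on $M$. By \eqref{polar} and \eqref{F} their gradients are $O(u^{\alpha-1})$ on $U$. Hence they are Lipschitz on $M$, and their gradients vanish a.e.\ outside $U$. We may therefore integrate by parts in the identity
$$|d(vf_B)|^2=v^2|df_B|^2+\langle dv,d(vf_B^2)\rangle .$$
Together with \eqref{sub} this yields
\begin{equation}\label{gs}
\int_M\Big(|d(vf_B)|^2+\alpha(\rho-\varepsilon)(vf_B)^2\Big)\drm m\;\le\;q(B):=\int_Uv^2|df_B|^2\,\drm m-\alpha\int_Uf_B^2\,\drm\mu .
\end{equation}

We now estimate the number $k$ of negative eigenvalues of the quadratic form $q$ on $\Sym_b$. Summation over an orthonormal basis and \eqref{F} give
\begin{equation}\label{trq}
\tr q=\int_Uv^2|dF|^2\,\drm m-\alpha\int_U|F|^2\,\drm\mu\le-(\alpha-2)\,\mu(U).
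\end{equation}
On the other hand, let $\Pi(x)$ be the orthogonal projection onto the range of $F(x)$. By the Cauchy--Schwarz inequality,
$$f_B^2=\big(\tr(BF\Pi)\big)^2\le|\Pi|^2\,|BF|^2\le r\,\tr(B^2\,\Theta^*\Theta).$$
Integrating and using \eqref{balanced}, we get
$$q(B)\ge-\alpha\int_Uf_B^2\,\drm\mu\ge-\frac{\alpha r}{b}\,\mu(U)\,|B|^2 .$$
Thus $\tr q\ge-k\alpha r\mu(U)/b$. Comparison with \eqref{trq} shows that
$$k\ge\frac{(\alpha-2)\,b}{\alpha r}.$$

Finally, take a $k$-dimensional subspace of $\Sym_b$ on which $q$ is negative definite. By \eqref{gs}, the map $B\mapsto vf_B$ is injective on this subspace, and the form of $L+\alpha\rho-\alpha\varepsilon$ is negative definite on its image. By the min--max principle, $L+\alpha\rho$ has at least $k$ eigenvalues below $\alpha\varepsilon$. They are nonpositive by the choice of $\varepsilon$.
\end{proof}

\begin{remark}\label{rem:RP}
The linear functions on the unit sphere $S^k$ form a space of dimension $k+1$ of sections of the nontrivial flat line bundle over $\RR P^k$. They satisfy \eqref{bochner} with $\sigma=1$ and $\rho=-k$. The first positive eigenvalue of $\RR P^k$ is $2(k+1)$, so $N(\Delta+\alpha\rho)=1$ for $0<\alpha<2+2/k$. As $\alpha\uparrow2+2/k$, the bound of Theorem \ref{thm:count} tends to $k+1$. In this generality the constant is therefore attained in the limit, and no bound in terms of $r$ and $N(L+2\rho)$ exists.
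\end{remark}

\section{Bounds on the first Betti number}\label{sec3}

From now on $\rho(x)$ is again the lowest eigenvalue of $\Ric_x$; this is a Lipschitz function. We take $E=T^*M$ and, unless stated otherwise, $\sigma=1$. Let $\cK$ be the space of harmonic $1$-forms, so that $\dim\cK=b_1(M)$ by the Hodge theorem. For $\omega\in\cK$ the Weitzenb\"ock formula reads $\nabla^*\nabla\omega+\Ric\omega=0$, whence
\begin{equation}\label{weitz}
\tfrac12\Delta|\omega|^2+|\nabla\omega|^2+\langle\Ric\omega,\omega\rangle=0 .
\end{equation}
For a field $V$ of nonnegative symmetric endomorphisms and $p>0$ we write $\|V\|_{p,\cS_p}^p=\int_M\tr V^p\,\dvol$. For $p=2$ this is the square of the norm $\|V\|_{2,\HS}$ in \eqref{HRS}.

\begin{theorem}\label{main}
Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $n\ge2$, and let $\alpha>0$.
\begin{enumerate}[(i)]
\item If $\frac{n-2}{n-1}\le\alpha\le2$, then for all $\rho_0>0$, $t_0>0$ and $p\ge1$
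\begin{equation}\label{main1}
b_1(M)\le\rho_0^{-p}\left\|(\Ric-\rho_0)_-\right\|_{p,\cS_p}^p\big\|e^{-t_0(\Delta+\alpha\rho)}\big\|_{2/\alpha,\infty}^{2/\alpha}.
\end{equation}
\item If $\alpha>2$, then
\begin{equation}\label{main2}
b_1(M)\le\frac{\alpha}{\alpha-2}\;n\;N(\Delta+\alpha\rho).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{weitz} every $\omega\in\cK$ satisfies \eqref{bochner}, so (ii) follows from Theorem \ref{thm:count}.

For (i), note that $\nabla\omega$ is symmetric and trace free, because $\omega$ is closed and coclosed. The square of each of its eigenvalues is thus at most $\frac{n-1}{n}|\nabla\omega|^2$. This gives the refined Kato inequality $\big|d|\omega|\big|^2\le\frac{n-1}{n}|\nabla\omega|^2$. Since $2-\alpha\le\frac n{n-1}$, Proposition \ref{prop:sup} applies. Integration of \eqref{weitz} gives $\int\langle\Ric\omega,\omega\rangle\,\dvol\le0$, and we conclude by Proposition \ref{prop:trace} with $R=\Ric$.
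\end{proof}

\begin{remark}\label{rem:proj}
(a) The right-hand side of \eqref{main1} is nondecreasing in $\alpha$, so taking $\alpha<1$ improves \eqref{HRS} further. Indeed, its last factor is the supremum of $\|(e^{-t_0H_\alpha}f^\alpha)^{1/\alpha}\|_\infty^2$ over $f\ge0$ with $\|f\|_2\le1$. By the Feynman--Kac formula, $(e^{-t_0H_\alpha}f^\alpha)^{1/\alpha}(x)$ is the $L^\alpha$ mean of a random variable which does not depend on $\alpha$.

(b) Let $P_\alpha$ be the spectral projection of $H_\alpha$ for $(-\infty,0]$. Proposition \ref{prop:trace}, applied to its range with $R=\rho$, gives
$$N(H_\alpha)\le\rho_0^{-p}\,\|(\rho-\rho_0)_-\|_p^p\,\|P_\alpha\|_{2,\infty}^2 .$$
Moreover $\|P_\alpha\|_{2,\infty}\le\|e^{-tH_\alpha}\|_{2,\infty}$ for all $t>0$. So \eqref{main2} also yields a bound with a curvature integral as a factor. The case $\alpha=1$, $p=2$ shows that a bound $b_1(M)\le C(n)N(H_1)$ would imply \eqref{HRS} up to a dimensional constant.

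(c) Theorem \ref{thm:count} applies to harmonic $k$-forms as well. If $\rho^{(k)}$ is the lowest eigenvalue of the Weitzenb\"ock curvature term on $k$-forms, then $b_k(M)\le\frac{\alpha}{\alpha-2}\binom nkN(\Delta+\alpha\rho^{(k)})$ for $\alpha>2$.
\end{remark}

The eigenvalues of the operator $\Delta+\rho$ from \eqref{HRS} also control $b_1(M)$, provided that they are counted up to a positive level.

\begin{corollary}\label{cor:window}
Suppose that the lowest eigenvalue $\lambda$ of $\Delta+\rho$ is negative. Then for every $\Lambda>|\lambda|$
$$b_1(M)\le\frac{\Lambda+|\lambda|}{\Lambda-|\lambda|}\;n\;N(\Delta+\rho-\Lambda).$$
\end{corollary}

\begin{proof}
Let $\varphi$ be a positive ground state of $\Delta+\rho$. It is $C^2$, and we take $\sigma=\varphi^2$. Then $L$ is unitarily equivalent to $\Delta+\rho-\lambda$. For $\omega\in\cK$ the form $\eta=\omega/\varphi$ solves
$$\nabla^*\nabla\eta-\nabla_{\grad\log\sigma}\,\eta+(\Ric-\rho+\lambda)\eta=0 .$$
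Hence it satisfies \eqref{bochner} with the constant $\lambda$ in place of $\rho$. Apply Theorem \ref{thm:count} with $\alpha=1+\Lambda/|\lambda|$, for which $L+\alpha\lambda$ is unitarily equivalent to $\Delta+\rho-\Lambda$.
\end{proof}

In the geometric bound \cite[Corollary 3.4]{HRS} we can now allow any $p\ge1$. A different choice of $t_0$ also lowers the order of the exponent there from $KD^2$ to $\sqrt K D$.

\begin{corollary}
If $\Ric\ge-K$ with $K\ge0$ and $M$ has diameter $D$, then for $\rho_0>0$ and $p\ge1$
$$b_1(M)\le c(n)\,\rho_0^{-p}\left\|(\Ric-\rho_0)_-\right\|_{p,\cS_p}^p\Vol(M)^{-1}e^{\sqrt{(n-1)K}\,D}.$$
\end{corollary}

\begin{proof}
For $Kt_0\le1$ the heat kernel estimate of \cite[Corollary 3.1]{LY} gives
$$\|e^{-t_0H_1}\|_{2,\infty}^2\le e^{2Kt_0}\|e^{-t_0\Delta}\|_{2,\infty}^2\le c_1(n)\sup_{x\in M}\Vol B(x,\sqrt{t_0})^{-1}.$$
Take $t_0=D^2$ if $KD^2\le1$, and $t_0=1/K$ otherwise. In both cases the Bishop--Gromov inequality yields $\Vol(M)\le c_2(n)e^{\sqrt{(n-1)K}D}\Vol B(x,\sqrt{t_0})$. Now use \eqref{main1} with $\alpha=1$.
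\end{proof}

The rest of the paper shows to what extent Theorem \ref{main} is optimal. We begin with part (i). Examples like the one in (iii) below are known from the vanishing problem, see \cite{AX}.

\begin{proposition}\label{prop:sharp}
Fix $n\ge2$, $0<\alpha\le2$ and $p,\rho_0,t_0>0$, and let $J(M)$ denote the right-hand side of \eqref{main1}.
\begin{enumerate}[(i)]
\item There are flat tori for which $J(M)$ is arbitrarily close to $b_1(M)=n$.
\item If $p<1$, then $J$ takes arbitrarily small values on metrics on $S^1\times S^{n-1}$.
\item The same is true, for every $p$, if $\alpha<\frac{n-2}{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing the metric $g$ by $g/s$ has the same effect on $J$ as replacing $(\rho_0,t_0)$ by $(\rho_0/s,st_0)$.

(i) On a flat torus $J=n\Vol(M)\|e^{-t_0\Delta}\|_{2/\alpha,\infty}^{2/\alpha}$. For large times the heat kernel converges uniformly to $1/\Vol(M)$. Hence $J\to n$ as $s\to\infty$.

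For the other two parts we use metrics $\drm\tau^2+\phi(\tau)^2g_{S^{n-1}}$ with $\phi$ positive and periodic. Their Ricci eigenvalues are
$$-(n-1)\frac{\phi''}{\phi}\qquad\text{and}\qquad-\frac{\phi''}{\phi}+(n-2)\frac{1-\phi'^2}{\phi^2},$$
and $\Delta w=-\phi^{1-n}(\phi^{n-1}w')'$ for $w=w(\tau)$.

(ii) By scaling we may assume $\rho_0=n-1$. Extend $\cos\tau$ periodically from $[-\pi/4,\pi/4]$, and smooth the corner within an interval of length $\delta$. This can be done with $\frac12\le\phi\le1$, $|\phi'|\le C$ and $|\phi''|\le C/\delta$; here and below $C$ is independent of $\delta$. Then $\Ric=n-1$ outside that interval and $|\Ric|\le C/\delta$ inside it. Consequently
$$\left\|(\Ric-\rho_0)_-\right\|_{p,\cS_p}^p\le C\delta^{1-p}\qquad\text{and}\qquad\|\rho\|_1\le C .$$
It remains to bound the semigroup uniformly in $\delta$. Let $\bar\rho$ be the mean of $\rho$, and let $\psi=\psi(\tau)$ be the solution of $\Delta\psi=\alpha(\bar\rho-\rho)$ with mean zero. Since $\psi'$ vanishes somewhere, integration gives $|\psi|+|\psi'|\le C$. With $\sigma=e^{2\psi}$ we have
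$$e^{-\psi}H_\alpha e^{\psi}=L+\alpha\bar\rho-\psi'^2,$$
and the potential on the right is uniformly bounded. The metrics and the measures $\sigma\,\dvol$ are uniformly comparable to fixed ones. So the operators $L+1$ satisfy a uniform Nash inequality, and $\|e^{-t_0L}\|_{1,\infty}\le C$, see \cite[Section 2.4]{Davies}. It follows that $\|e^{-t_0H_\alpha}\|_{2/\alpha,\infty}\le C$ and $J\le C\delta^{1-p}$.

(iii) Here $n\ge3$. Take any smooth nonconstant $\phi$ and multiply it by a constant so small that $\rho=-(n-1)\phi''/\phi$. With $\beta=\alpha(n-1)<n-2$ we compute
$$H_\alpha\phi^{-\beta}=\beta(n-2-\beta)(\phi'/\phi)^2\,\phi^{-\beta}.$$
This function is nonnegative and not identically zero. Pairing it with the positive ground state shows that the lowest eigenvalue of $H_\alpha$ is positive. For the metrics $g/s$ we therefore have $J=O(s^pe^{-cs})$ as $s\to\infty$, with some $c>0$.
\end{proof}

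We come to the threshold $\alpha=2$ in Theorem \ref{main}(ii). For $\ell\ge3$ let $X$ be the complex hyperbolic space of complex dimension $\ell$, with sectional curvature in $[-4,-1]$, so that $\Ric=-2(\ell+1)$. Let $G$ be the special unitary group of the Hermitian form
$$|z_1|^2+\dots+|z_\ell|^2-\sqrt2\,|z_{\ell+1}|^2$$
relative to the extension $\QQ(\sqrt2,i)/\QQ(\sqrt2)$. Every sufficiently small congruence subgroup $\Gamma\subset G(\QQ(\sqrt2))$ defines a compact manifold $\Gamma\backslash X$. We quote two results about these manifolds.
\begin{enumerate}[(A)]
\item There is a congruence subgroup $\Gamma$ with $b_1(\Gamma\backslash X)>0$. See Kazhdan \cite{Kazhdan}, Shimura \cite{Shimura} and \cite[Chapter VIII]{BW}.
\item For every congruence subgroup $\Gamma$, the spectrum of $\Delta$ on $\Gamma\backslash X$ is contained in
$$\{\ell^2-(\ell-2j)^2:j=0,\dots,\lfloor\ell/2\rfloor\}\cup[\ell^2-1,\infty).$$
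This is the case of degree zero of Bergeron and Clozel \cite[Th\'eor\`eme 2.1]{BC}.
\end{enumerate}
The proof of (B) rests on the endoscopic classification of Arthur and Mok, and hence on the stabilization of the twisted trace formula. None of our upper bounds depends on (A) or (B).

\begin{theorem}\label{thm:counter}
Let $n\ge6$ and $\ell=\lfloor n/2\rfloor$. There are compact connected Riemannian $n$-manifolds $M_j$ with $b_1(M_j)\to\infty$ such that, on each $M_j$,
$$N(\Delta+\alpha\rho)=1\qquad\text{for all }\ 0<\alpha<2-\frac4{\ell+1}.$$
In particular, for $n\ge8$ no function of $n$ and $N(\Delta+\rho)$ bounds $b_1$. For each $0<\alpha<2$ the same holds for $N(\Delta+\alpha\rho)$ in all sufficiently large dimensions.
\end{theorem}

\begin{proof}
First, $b_1(\Gamma\backslash X)$ is unbounded as $\Gamma$ ranges over the congruence subgroups. We recall the well-known argument, which goes back to Borel. Let $\mathcal W$ be the space of harmonic $1$-forms on $X$ which are invariant under some congruence subgroup. It is nonzero by (A). It is preserved by $G(\QQ(\sqrt2))$, which is dense in $\mathrm{SU}(\ell,1)$.

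Suppose that the Betti numbers were bounded. Then $\mathcal W$ would be finite dimensional and fixed pointwise by a single $\Gamma$. By density, $\mathrm{SU}(\ell,1)$ would act on $\mathcal W$. The kernel of this action would be an infinite normal subgroup, hence the whole group. This is impossible, because the stabilizer of a point of $X$ fixes no nonzero covector.

Now let $n=2\ell$ and choose $M_j=\Gamma_j\backslash X$ with $b_1(M_j)\to\infty$. Since $\ell\ge3$, it follows from (B) that every positive eigenvalue of $\Delta$ is at least $4(\ell-1)$. Hence $H_\alpha=\Delta-2(\ell+1)\alpha$ has exactly one nonpositive eigenvalue when $0<2(\ell+1)\alpha<4(\ell-1)$, which is the stated range.

For $n=2\ell+1$ take the product with a circle whose first positive eigenvalue is at least $4(\ell-1)$. This preserves both the value of $\rho$ and the lower bound for the positive eigenvalues, and it increases $b_1$.
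\end{proof}

On these manifolds the second eigenvalue of $\Delta+\rho$ is at least $\frac{\ell-3}{\ell+1}|\lambda|$. So the level $|\lambda|$ in Corollary \ref{cor:window} cannot be lowered by a factor independent of the dimension either. Theorems \ref{main} and \ref{thm:counter} determine, for every $\alpha\ne2$, whether a bound $b_1(M)\le C(n,\alpha)N(H_\alpha)$ holds in all dimensions. They do not settle $\alpha=2$, nor do they give the exact threshold in a fixed dimension. We close with two tests of the constant in \eqref{main2}.

\begin{example}
(i) For flat tori $b_1=n$ and $N(H_\alpha)=1$. Thus the constant is asymptotically optimal as $\alpha\to\infty$, in every dimension.

(ii) Let $2<\alpha<4$. On the orientable surface of genus two, the supremum of the first positive eigenvalue times the area is $16\pi$, see \cite{NS}. So there is a metric $\hat g$ of area $4\pi$ whose first positive eigenvalue exceeds $\alpha$. Let $\hat K$ be its curvature. By the Gauss--Bonnet theorem we can solve $\hat\Delta\psi=-1-\hat K$. The metric $g=e^{2\psi}\hat g$ then satisfies $\rho\,\dvol_g=-\dvol_{\hat g}$, so $H_\alpha$ has the same quadratic form as $\hat\Delta-\alpha$. Hence $N(H_\alpha)=1$, while $b_1=4$. The right-hand side $2\alpha/(\alpha-2)$ of \eqref{main2} tends to $4$ as $\alpha\uparrow4$.
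\end{example}

\end{document}
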